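\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\p}{\partial}
\newcommand{\Oin}{O_{\mathrm{in}}}
\newcommand{\Oout}{O_{\mathrm{out}}}

\title[Polynomial stability from arbitrary boundary patches]{Polynomial high frequency stability from arbitrary boundary patches for Schr\"odinger operators with a generic background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a potential in the Schr\"odinger equation at a large frequency $k$, with impedance boundary conditions, on a smooth bounded domain in $\R^n$, $n\ge2$. For data on an arbitrary open part of the boundary, the known stability estimates have constants that grow at least exponentially in $k$. We prove that for almost every background potential of class $C^m$, smooth perturbations satisfy a Lipschitz estimate with a constant polynomial in $k$, up to a remainder decaying like any prescribed power of $k$. One input, supported in an arbitrary patch and observed on another arbitrary patch, is enough. There is no geometric condition, and the perturbation need not be known near the boundary. We also show that such an estimate can fail when the background is zero.
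\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded connected domain, with inner unit normal $\nu$. For $k>0$, a real bounded potential $p$ and $f\in L^2(\p\Omega)$, the problem
\begin{equation}\label{eq:bvp}
(-\Delta-k^2+p)u=0\quad\text{in }\Omega,\qquad (\p_\nu-ik)u=f\quad\text{on }\p\Omega
\end{equation}
is uniquely solvable in $H^1(\Omega)$, see \cite[Appendix A]{KU}. We write $\Lambda_p(k)f=u|_{\p\Omega}$ for the Robin--to--Dirichlet map. We ask how stably $p$ is determined, for large $k$, when the inputs $f$ are confined to an open set $\Gamma_1\subset\p\Omega$ and the outputs are recorded on an open set $\Gamma_2\subset\p\Omega$.

At a fixed frequency and for $n\ge3$, full boundary data determine the potential \cite{SU} with logarithmic stability \cite{Al}, and this cannot be improved \cite{Ma}. Uniqueness from partial data was proved under geometric conditions in \cite{BU,KSU,I07}, and for potentials known near the boundary in \cite{AU}. Recent work on a single arbitrary patch includes the local uniqueness theorem of \cite{UW} and the determination of a smooth metric at zero frequency in \cite{OAI}. For disjoint patches there are counterexamples to uniqueness on manifolds \cite{DKN}.

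Raising the frequency improves the stability. With full data one has Lipschitz or H\"older estimates whose constants are polynomial in $k$, up to a remainder that decays like a power of $k$, see \cite{I11,INUW} and, for optimality, \cite{KUW}. Special partial data configurations are treated in \cite{CH,CK}. The first result for an arbitrary open set $\Gamma\subset\p\Omega$ is due to Krupchyk and Uhlmann \cite[Theorem 1.2]{KU}. They show that if $n\ge 3$, $\|p_j\|_{L^\infty}\le M$, and $p_1=p_2$ in a fixed neighborhood of $\p\Omega$, then for $k\ge1$
\begin{equation}\label{eq:KU}
\|p_1-p_2\|_{H^{-1}(\Omega)}\le e^{Ck}\delta^{1/2}+C\big(k+\log\tfrac1\delta\big)^{-\frac2{n+2}},
\end{equation}
provided that $\delta=\|\Lambda_{p_1}(k)-\Lambda_{p_2}(k)\|_{L^2(\p\Omega)\to H^1(\Gamma)}$ lies in $(0,1/e)$. Later work localized the inputs as well \cite{GRZ,ZY,Ch}, again for potentials known near the boundary, and with constants that grow at least exponentially in $k$.

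The exponential factor matters. Estimate \eqref{eq:KU} is informative only if $\delta$ is exponentially small in $k$, and in that range its remainder is comparable to the logarithmic bound available at a fixed frequency. In \cite[Remark 2]{KU} the authors ask for control theoretic conditions on $\Gamma$ under which $e^{Ck}$ can be replaced by a polynomial.

We show that, for smooth unknowns, a polynomial bound holds with \emph{no} condition on the patches, after an arbitrarily small generic change of the known part of the potential near the boundary. We also show that without this change the bound can fail.

To say what generic means, choose for each integer $l\ge0$ a maximal $2^{-l}$--separated subset $\{z_{l,i}\}_i$ of $\p\Omega$. Fix $\psi\in C_0^\infty(B(0,2))$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,1)$. Put $\psi_{l,i}(x)=\psi(2^l(x-z_{l,i}))$, and $\phi_{l,i}=\psi_{l,i}/\sum_j\psi_{l,j}$ on $\p\Omega$. Let $\tau_{l,i},\tau'_{l,i}$ be independent random variables, uniform on $[-1,1]$. Given integers $m$ and $l_1\ge0$, set
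\begin{equation}\label{eq:random}
W=\sum_{l\ge l_1}2^{-(m+1)l}\sum_i\tau_{l,i}\psi_{l,i},\qquad
f=\sum_{l\ge0}2^{-(m+1)l}\sum_{i:\ \supp\phi_{l,i}\subset\Gamma_1}\tau'_{l,i}\phi_{l,i}.
\end{equation}
Then $\|W\|_{C^m(\overline\Omega)}\le C2^{-l_1}$, and $W$ vanishes at distance more than $2^{1-l_1}$ from $\p\Omega$. The input $f\in C^m(\p\Omega)$ vanishes outside $\Gamma_1$. Neither depends on $k$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded connected domain, and let $\Gamma_1,\Gamma_2$ be any non-empty open subsets of $\p\Omega$. There is $m_0=m_0(\Omega,\Gamma_1,\Gamma_2)$ with the following property. Let $m\ge m_0$, $l_1\ge0$, $V_0\in C^m(\overline\Omega;\R)$, and put $V=V_0+W$. For every $\sigma>0$ there are non-random integers $s$ and $N$ such that, almost surely, for every $M>0$ there is $C>0$ for which
\begin{equation}\label{eq:main}
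\|q_1-q_2\|_{L^\infty(\Omega)}\le C\Big(k^N\big\|\big(\Lambda_{V+q_1}(k)-\Lambda_{V+q_2}(k)\big)f\big\|_{L^2(\Gamma_2)}+k^{-\sigma}\Big)
\end{equation}
for all $k\ge1$ and all $q_1,q_2\in C^s(\overline\Omega;\R)$ with $\|q_j\|_{C^s}\le M$.
\end{thm}

\textbf{Remark 1.} The patches may be disjoint and need not be visible from each other. The $q_j$ need not agree near $\p\Omega$. One realization of $(W,f)$ serves all frequencies and all pairs $q_1,q_2$, including pairs chosen with knowledge of $(W,f)$. The proof allows $C=1$ for $k\ge\max(k_*,e^M)$, where $k_*$ is random and $\PP(k_*>K)=O(\exp(-K^{1/10}/2))$.

\textbf{Remark 2.} Since $V_0$ is arbitrary, the backgrounds $V$ for which \eqref{eq:main} holds with the operator norm $L^2(\Gamma_1)\to L^2(\Gamma_2)$ on the right are dense in $C^m(\overline\Omega;\R)$, and indeed prevalent in the sense of \cite{HSY}.

\textbf{Remark 3.} The background is known, and the unknown $q$ has to be much smoother than the background, whereas \eqref{eq:KU} holds for all bounded potentials. We do not compute $s$ and $N$. Nor do we characterize the patches that are good for a prescribed smooth background.

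Part (i) of the next corollary is \eqref{eq:KU} with the exponential replaced by a polynomial. Part (ii) says that one input, used at all frequencies, gives H\"older stability with no remainder.

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm:main} there are $s$, $N$ and $\vartheta>0$ such that, almost surely, the following holds for real $q_j$ with $\|q_j\|_{C^s}\le M$, with $C$ independent of $k$ and $q_j$.

\textup{(i)} Let $n\ge3$, let $q_1=q_2$ in a fixed neighborhood of $\p\Omega$, and suppose that $\delta=\|\Lambda_{V+q_1}(k)-\Lambda_{V+q_2}(k)\|_{L^2(\p\Omega)\to H^1(\Gamma_2)}$ lies in $(0,1/e)$. Then for $k\ge1$
\[
\|q_1-q_2\|_{H^{-1}(\Omega)}\le Ck^N\delta+C\big(k+\log\tfrac1\delta\big)^{-\frac2{n+2}}.
\]

\textup{(ii)} $\displaystyle\|q_1-q_2\|_{L^\infty(\Omega)}\le C\sup_{k\ge1}\big\|\big(\Lambda_{V+q_1}(k)-\Lambda_{V+q_2}(k)\big)f\big\|_{L^2(\Gamma_2)}^{\vartheta}$.
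\end{cor}

The term $W$ cannot be dropped, even when all inputs are allowed.

\begin{thm}\label{thm:shell}
Let $\Omega=\{1<|x|<4\}\subset\R^n$, $n\ge2$, and $\Gamma=\{|x|=1\}$. For all positive integers $s,N$ there is $c>0$ such that for every large $k$ there is a real $q\in C_0^\infty(\{2<|x|<3\})$ with $\|q\|_{C^s}\le1$ and
\[
\|\Lambda_q(k)-\Lambda_{-q}(k)\|_{L^2(\p\Omega)\to H^1(\Gamma)}\le k^{-N},\qquad \|q\|_{H^{-1}(\Omega)}\ge c(\log k)^{-s-3/2}.
\]
In particular, in \eqref{eq:KU} the factor $e^{Ck}$ cannot in general be replaced by a polynomial, however smooth the potentials are assumed to be.
\end{thm}

That a disordered medium enlarges the effective aperture of a small array is well known in time reversal \cite{BPZ,FS}, and it has been used experimentally for compressive imaging \cite{Li}. Theorem \ref{thm:main} is a counterpart of this effect for the nonlinear inverse boundary problem. Random inputs have been used to reduce the number of measurements in \cite{HLO}; see also \cite{Rand}.

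The proof uses neither Carleman estimates nor complex geometric optics. Suppose that two potentials give nearly the same data. The derivative of the data with respect to the background at a point $z$ is a product of two solutions evaluated at $z$. This identity underlies imaging by local perturbations \cite{ABCTF}, where the medium is physically varied. Here there is only one medium, but it is random, and a random quantity is unlikely to be small unless its derivative is degenerate. We prove a form of this principle for approximate ranks. Its failure probability is exponentially small, by a fractional moment bound in the spirit of \cite{AM}. This is small enough for a union bound over a net of all smooth potentials, as in the embedding theorems of \cite{HK}. We conclude that products of solutions for the two potentials nearly agree on the whole boundary. Dividing by a solution that is not small, we carry the agreement of the data across one chord of $\Omega$. After finitely many chords we have full data, up to an error of low rank, and this determines the potential.

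Section \ref{sec:waves} gives the lower bounds needed for the division, and Section \ref{sec:random} contains the probabilistic estimates. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:shell} in Section \ref{sec:shell}. Appendix \ref{app} derives the bounds for the direct problem from the work of Baskin, Spence and Wunsch \cite{BSW}.

\section{Lower bounds for waves sent across a chord}\label{sec:waves}

We write $\Sigma=\p\Omega$, $d=n-1$ and $h=1/k$, and we assume that $k$ is large. Balls centered on $\Sigma$ are understood to be intersected with $\Sigma$. A real potential $p$ is \emph{admissible} if $\|p\|_{C^m(\overline\Omega)}\le2\log k$. Let $U_pg$ be the solution of \eqref{eq:bvp} with boundary datum $ikg$, and let $G_pg=ik\Lambda_p(k)g$ be its trace.

The following facts, for admissible potentials, are proved in Appendix \ref{app}. If $(-\Delta-k^2+p)u=F$ and $(\p_\nu-ik)u=f$, then
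\begin{equation}\label{eq:res}
\|\nabla u\|_{L^2(\Omega)}+k\|u\|_{L^2(\Omega)}+k\|u\|_{L^2(\Sigma)}\le C\big(\|F\|_{L^2(\Omega)}+\|f\|_{L^2(\Sigma)}\big).
\end{equation}
The operator $G_p$ has norm at most $1$ on $L^2(\Sigma)$, it is symmetric for the bilinear pairing, and
\begin{equation}\label{eq:ident}
ik\int_\Sigma(G_{p_1}g-G_{p_2}g)g'\,dS=\int_\Omega(p_1-p_2)\,U_{p_1}g\,U_{p_2}g'\,dx.
\end{equation}
For integers $1\le t\le m$, with $H^t_h$ denoting the Sobolev norm in which each derivative carries a factor $h$,
\begin{equation}\label{eq:reg}
\|U_pg\|_{H^{t+1}_h(\Omega)}+h^{1/2}\|G_pg\|_{H^t_h(\Sigma)}\le C_t\|g\|_{H^t_h(\Sigma)}.
\end{equation}
The integer $t$ will be fixed at the end of this section. We put $H=H^t(\Sigma)$, and for open $X\subset\Sigma$ we let $H(X)$ be the closure of $C_0^\infty(X)$ in $H$. Subspaces are always closed.

The sets $B(z_{l,i},2^{1-l})\subset\Sigma$ are the \emph{dyadic balls} of generation $l$. A \emph{cell} is the closure of a dyadic ball of generation $\lceil\log_2k\rceil$, so its radius is comparable to $h$.

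Two distinct points of $\Sigma$ are \emph{joined} if the open segment between them lies in $\Omega$ and is tangent to $\Sigma$ at neither end. This relation is symmetric and open. For dyadic balls we write $O\sim O'$ if every point of $\overline O$ is joined to every point of $\overline{O'}$.

\begin{lem}\label{lem:graph}
If $l_0$ is large, the dyadic balls of generation $l_0$ form a connected graph for the relation $\sim$.
\end{lem}

\begin{proof}
Every $z\in\Sigma$ is joined to some point. Indeed, if the ray from $z$ in an inward direction $\theta$ first meets $\Sigma$ tangentially, then $\theta$ is a critical value of $y\mapsto(y-z)/|y-z|$ on $\Sigma\setminus\{z\}$, and Sard's theorem applies. Hence the classes of the equivalence relation generated by being joined are open, and therefore closed.

If there were more than one class, we could write $\Sigma=\Sigma_1\cup\Sigma_2$, with $\Sigma_j$ disjoint non-empty compact unions of classes. As $\Omega$ is connected, some $x\in\Omega$ is equidistant from $\Sigma_1$ and $\Sigma_2$. The largest ball in $\Omega$ centered at $x$ is tangent to both, and the two points of contact are joined. This is a contradiction.

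Fix $x_0\in\Sigma$. By openness and compactness there is $\epsilon>0$ such that every $z\in\Sigma$ is the end of a chain $x_0,x_1,\dots,z$ in which any two points within $\epsilon$ of two consecutive members are joined. It suffices to take balls of diameter less than $\epsilon$.
\end{proof}

Fix such an $l_0$, so large that there are balls $\Oin$, $\Oout$ of generation $l_0$ with closures in $\Gamma_1$, $\Gamma_2$ respectively. From now on $O,O',O''$ denote balls of generation $l_0$.

The next proposition says that inputs on $O$ produce waves that vanish only to finite order on most of $O'$. This remains true if the inputs must avoid a few cells and satisfy a few linear constraints.

\begin{prop}\label{prop:dark}
Let $O\sim O'$. There are a neighborhood $Z\subset\Sigma$ of $\overline{O'}$ and integers $J,C_0$, depending only on $\Omega,O,O'$, such that the following holds if $m\ge t\ge3(J+n)$ and $k$ is large. Let $p,p'$ be admissible and $G=\frac12(G_p+G_{p'})$. Let $E$ be a union of at most $k^{1/2}$ cells, and let $\K\subset H(O\setminus E)$ have codimension at most $L$, where $L\ge1$. Call $z\in Z$ \emph{dark} if
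\[
\max_{|\alpha|\le J}|\p^\alpha Gg(z)|\le k^{-t}\|g\|_H\quad\text{for all }g\in\K,
\]
the derivatives being taken in a fixed finite atlas of $\Sigma$. Then an $h$--separated set of dark points has at most $C_0L$ elements.
\end{prop}

\begin{proof}
By compactness it is enough to treat the points $z$ in a small neighborhood of a given $z_0\in\overline{O'}$. Constants without a subscript $t$ do not depend on $t$ or $m$.

\emph{Step 1. A wave focused at $z$.} Pick $y_0\in O$ and put $\theta_0=(y_0-z_0)/|y_0-z_0|$. Let $\kappa\in C^\infty(\overline\Omega)$ equal $1$ near the chord $[z_0,y_0]$. We take its support so close to the chord that the line through $z_0,y_0$ meets $\supp\kappa$ only along the chord, and that $\Sigma\cap\supp\kappa$ consists of a compact set $Y_0\subset O$ and a small compact neighborhood $Z_0$ of $z_0$. Let $0\ne\beta\in C^\infty(S^{n-1})$ be supported close to $\theta_0$, and put
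\[
v_z(x)=k^{d/2}\int_{S^{n-1}}e^{ik\theta\cdot(x-z)}\beta(\theta)\,d\theta .
\]
If $\supp\beta$ is small and $z$ is close to $z_0$, then $\theta\cdot\nu(z)\ge c_0>0$ on $\supp\beta$. Moreover the directions $\pm(x-z)/|x-z|$, for $x\ne z$ in $Z_0\cup\supp\nabla\kappa$, stay away from $\supp\beta$. Stationary and non-stationary phase give, for every $j$,
\begin{align*}
|\p^\alpha v_z(x)|&\le C_\alpha k^{|\alpha|}|x-z|^{-d/2}&&\text{for all }x,\\
|\p^\alpha v_z(x)|&\le C_{\alpha,j}k^{|\alpha|+d/2}(1+k|x-z|)^{-j}&&\text{on }Z_0\cup\supp\nabla\kappa.
\end{align*}
Hence $w=\kappa v_z$ satisfies $\|(-\Delta-k^2+p)w\|_{L^2(\Omega)}\le C\log k$, and likewise for $p'$. Write $(ik)^{-1}(\p_\nu-ik)w=g_z+g_z^0$, with $g_z$ supported in $Y_0$ and $g_z^0$ in $Z_0$. Then $|g_z|+h|\nabla g_z|\le C$, and \eqref{eq:res} gives
\begin{equation}\label{eq:split}
w|_\Sigma=Gg_z+Gg_z^0+o(1)\quad\text{in }L^2(\Sigma).
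\end{equation}
Represent $Z_0$ as a graph over $T_z\Sigma$, with coordinate $hy$, $y\in T_z\Sigma$. By dominated convergence, on $Z_0$ the functions $h^{d/2}w$ and $h^{d/2}g_z^0$ converge in $L^2(dy)$, uniformly in $z$, to
\[
w_\infty(y)=\int e^{i\theta\cdot y}\beta(\theta)\,d\theta\qquad\text{and}\qquad\int(\theta\cdot\nu(z)-1)e^{i\theta\cdot y}\beta(\theta)\,d\theta .
\]
The projection of $\supp\beta$ to $T_z\Sigma$ is one-to-one. By Plancherel's theorem the second function therefore has norm at most $(1-c_0)\|w_\infty\|_{L^2}$. Since $\|G\|\le1$, it follows from \eqref{eq:split} that there are $R,c_1>0$ with
\begin{equation}\label{eq:mass}
\|Gg_z\|_{L^2(B(z,Rh))}\ge4c_1 .
\end{equation}

\emph{Step 2. The constraints.} Choose $\zeta\in C_0^\infty(O\setminus E)$ with $0\le\zeta\le1$ and $\p^\alpha\zeta=O(k^{|\alpha|})$, equal to $1$ on $Y_0$ outside a set of measure $O(k^{1/2-d})$. Let $\Pi$ be the spectral projection of $-\Delta_\Sigma$ on $[0,A_1^2k^2]$, with $A_1$ so large that $\|(1-\Pi)g_z\|_{L^2}\le c_1$. The operator $S=\zeta\Pi$ maps $L^2(\Sigma)$ into $H(O\setminus E)$, and $\|g_z-Sg_z\|_{L^2}\le2c_1$ for large $k$.

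Let $P$ be the orthogonal projection of $L^2(\Sigma)$ on the orthogonal complement of $S^{-1}\K$. Its rank is at most $L$, so $\|GSP\|_{\mathrm{HS}}^2\le L$. As $z$ runs through an $h$--separated set, the balls $B(z,Rh)$ have bounded overlap. Hence $\|GSPg_z\|_{L^2(B(z,Rh))}\le c_1$ for all but $C_0L$ of these points. For each remaining $z$, the input $g=S(1-P)g_z$ belongs to $\K$, and by \eqref{eq:mass}
\begin{equation}\label{eq:mass2}
\|g\|_{L^2}\le C,\qquad\|g\|_{H^t_h}\le C_t,\qquad\|Gg\|_{L^2(B(z,Rh))}\ge c_1 .
\end{equation}
We show that such a point $z$ is not dark.

\emph{Step 3. The trace is almost band limited.} Use boundary normal coordinates $(y,x_n)$ near $z_0$. Let $\chi$ be a cutoff equal to $1$ near $z_0$, vanishing near $\overline O$, with $\p_\nu\chi=0$. Put $u=\chi U_pg$. By \eqref{eq:res}, the quantities $h\|\nabla u\|_{L^2(\R^n_+)}$, $\|u\|_{L^2(\R^n_+)}$ and $\|u\|_{L^2(\R^d)}$ are bounded. For $\varphi\in H^1(\R^n_+)$ we have
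\[
\int_{\R^n_+}(b\nabla u\cdot\nabla\overline\varphi-k^2\varrho u\overline\varphi)\,dx+ik\int_{\R^d}\varrho u\overline\varphi\,dy=\int_{\R^n_+}F\overline\varphi\,dx,\qquad\|F\|_{L^2}\le Ck.
\]
Here the density $\varrho$ and the positive definite matrix $b$ come from the coordinates, and are extended smoothly so as to be constant outside a compact set.

Let $\Theta=1-\psi(hD_y/A_2,0)$ and $u^\sharp=\Theta u$. The commutators of $\Theta$ with $b$ and $\varrho$ are $O(h)$ on $L^2$. Taking $\varphi=\Theta u^\sharp$ and then real parts, we get
\[
\int_{\R^n_+}(b\nabla u^\sharp\cdot\nabla\overline{u^\sharp}-k^2\varrho|u^\sharp|^2)\,dx\le C\big(\|\nabla u^\sharp\|+k\|u^\sharp\|+\|u^\sharp\|_{L^2(\R^d)}\big),
\]
where unmarked norms are in $L^2(\R^n_+)$. We have $A_2k\|u^\sharp\|\le\|\nabla u^\sharp\|$ and $\|u^\sharp\|_{L^2(\R^d)}^2\le2\|u^\sharp\|\|\nabla u^\sharp\|$. For a large fixed $A_2$ it follows that $\|\nabla u^\sharp\|\le C$ and $\|u^\sharp\|_{L^2(\R^d)}\le Ch^{1/2}$. By \eqref{eq:reg}, $\|u^\sharp\|_{H^t_h(\R^d)}\le C_th^{-1/2}$. Interpolation gives
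\[
\|u^\sharp\|_{H^{t/3}_h(\R^d)}\le C_th^{1/6}.
\]
The same holds with $p'$ in place of $p$.

Consequently $v(y)=h^{d/2}(\chi Gg)(z+hy)$ is a sum $v_0+v_1$, where $\|v_0\|_{L^2}\le C$, the Fourier transform of $v_0$ is supported in $B(0,2A_2)$, and $\|v_1\|_{H^{t/3}}\to0$. By \eqref{eq:mass2}, there are $R',c_2>0$ with $\sup_{|y|\le R'}|v_0|\ge c_2$. Since $|\p^\alpha v_0|\le C(2A_2)^{|\alpha|}$, Taylor's formula gives
\[
c_2\le e^{dR'}\max_{|\alpha|\le J}|\p^\alpha v_0(0)|+C\frac{(2dA_2R')^{J+1}}{(J+1)!}.
\]
Choose $J$ so that the last term is at most $c_2/2$. This choice does not involve $t$ or $m$. As $t/3\ge J+n$, we have $v_1\to0$ in $C^J$. Thus $\max_{|\alpha|\le J}|\p^\alpha Gg(z)|\ge ck^{d/2}$, whereas $\|g\|_H\le C_tk^t$. So $z$ is not dark when $k$ is large.
\end{proof}

There are finitely many pairs $O\sim O'$. We take the largest $J$ and $C_0$ among them and fix
\[
t=m_0=3(J+n).
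\]
For $m\ge m_0$, admissible $p$ and large $k$, estimate \eqref{eq:reg} and Sobolev embedding give
\begin{equation}\label{eq:A}
\|U_pg\|_{C^1(\overline\Omega)}+\|G_pg\|_{H}+\|G_pg\|_{C^{J+1}(\Sigma)}\le A\|g\|_H,\qquad A=k^{t+2}.
\end{equation}

\section{Consequences of the randomness}\label{sec:random}

A bounded bilinear form on $H(X)\times H(Y)$ has \emph{$\epsilon$--rank at most $L$} if it is within $\epsilon$, in norm, of a form of rank at most $L$. Equivalently, its norm is at most $\epsilon$ on $\K\times H(Y)$ for some $\K\subset H(X)$ of codimension at most $L$. The roles of $X$ and $Y$ may be interchanged here. We use the same term for operators.

Let $p_j=V+q_j$, $U_j=U_{p_j}$ and $G_j=G_{p_j}$. For $\lambda\in\{0,1\}$ and $z\in\overline\Omega$ consider the symmetric forms
\begin{align*}
F^\lambda(g,g')&=\int_\Sigma(G_1g-\lambda G_2g)g'\,dS,\\
T^\lambda_z(g,g')&=U_1g(z)\,U_1g'(z)-\lambda\,U_2g(z)\,U_2g'(z).
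\end{align*}
By \eqref{eq:A}, the norm of $T_z^\lambda$ and its Lipschitz constant in $z$ are $O(A^2)$. By \eqref{eq:ident} and \eqref{eq:res}, replacing $V$ by $V+b$, with the potentials remaining admissible, changes $F^\lambda$ by
\begin{equation}\label{eq:deriv}
\frac1{ik}\int_\Omega b(z)T^\lambda_z\,dz+O(k^{-2}\|b\|_{L^\infty}^2).
\end{equation}
Define
\[
\mathcal T^\lambda_L(X,Y)=\inf_{\K,\K'}\ \sup_{z\in\Sigma}\ \|T_z^\lambda\|_{\K\times\K'},
\]
where $\K\subset H(X)$ and $\K'\subset H(Y)$ run over the subspaces of codimension at most $8L$.

In the next two lemmas $k$, $q_1$, $q_2$ are fixed, and $p_1,p_2$ are admissible for all values of the random variables.

\begin{lem}\label{lem:diff}
Let $X,Y\subset\Sigma$ be open, $L\ge1$, $0<\eta\le1$, and $\rho=2^{-l}$ with $l\ge l_1$ large. Put $\epsilon=\rho^{m+n+2}/k$. The probability that $F^\lambda$ has $\epsilon$--rank at most $L$ on $H(X)\times H(Y)$, while $\mathcal T^\lambda_L(X,Y)>\eta$, is at most $(CL^4A^4\rho\eta^{-2})^L$.
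\end{lem}

\begin{proof}
We may assume that $\rho\le c\eta A^{-2}$ with $c$ small, since otherwise the bound exceeds $1$. We drop the indices $\lambda$ and $l$. Condition on the variables of all generations other than $l$, and let $\tau=(\tau_i)$ be those of generation $l$. Let $\mathcal E$ be the set of $\tau$ for which the event occurs. If $\mathcal E$ is not empty, fix $\tau^0\in\mathcal E$. Below, $U_j$ and $T_z$ are evaluated at $\tau^0$.

We choose indices $i_\mu$ and unit vectors $g_\mu\in H(X)$, $g'_\mu\in H(Y)$, for $1\le\mu\le4L$, inductively. At step $\mu$ we require that $U_1g,U_2g,U_1g',U_2g'$ vanish at $z_{i_j}$ for all $j<\mu$. These are at most $8L$ conditions on each of $g,g'$. As $\mathcal T_L>\eta$, there are unit vectors $g_\mu,g_\mu'$ satisfying them and a point $z\in\Sigma$ with $|T_z(g_\mu,g'_\mu)|>\eta$. Let $z_{i_\mu}$ be within $\rho$ of $z$. The matrices $T^{(j)}=(T_{z_{i_j}}(g_\mu,g'_{\mu'}))_{\mu,\mu'\le4L}$ then satisfy
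\begin{equation}\label{eq:triang}
|T^{(j)}_{jj}|\ge\eta/2,\qquad T^{(j)}_{\mu\mu'}=0\quad\text{if }\max(\mu,\mu')>j .
\end{equation}
In particular the indices $i_j$ are distinct.

Now condition also on the $\tau_i$ with $i\notin\{i_1,\dots,i_{4L}\}$. If the resulting fiber meets $\mathcal E$, fix a point $\tau^1$ in the intersection. Put $\omega=\rho^{m+n+1}/k$, so that $\epsilon=\omega\rho$, and
\[
x_j=\frac{\rho^{m+1}}{ik}(\tau_{i_j}-\tau^1_{i_j})\int_\Omega\psi_{i_j}\,dx,\qquad\mathcal N=\sum_{j=1}^{4L}x_jT^{(j)} .
\]
The $x_j$ are independent and uniformly distributed on segments through $0$ of length comparable to $\omega$. Let $\mathcal M(\tau)$ be the matrix $(F(g_\mu,g'_{\mu'}))$. Apply \eqref{eq:deriv} at $\tau^0$ to both $\tau$ and $\tau^1$, and note that $k^{-2}\rho^{2m+2}\le\omega\rho$. This gives
\[
\|\mathcal M(\tau)-\mathcal M(\tau^1)-\mathcal N\|\le CL^2A^2\omega\rho,\qquad\|\mathcal N\|\le CL^2A^2\omega .
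\]
If $\tau\in\mathcal E$, then $\mathcal M(\tau)$ and $\mathcal M(\tau^1)$ are both within $4L\epsilon$ of matrices of rank at most $L$. So $2L$ of the $4L$ singular values of $\mathcal N$ are at most $CL^2A^2\omega\rho$, and
\begin{equation}\label{eq:det}
|\det\mathcal N|\le(CL^2A^2\omega)^{4L}\rho^{2L}\qquad\text{on }\mathcal E .
\end{equation}

Let $D_j$ be the minor of $\mathcal N$ formed by the rows and columns with index at least $j$, and let $D_{4L+1}=1$. By \eqref{eq:triang}, $D_j$ depends only on $x_j,\dots,x_{4L}$, and $D_j-x_jT^{(j)}_{jj}D_{j+1}$ does not depend on $x_j$. The mean of $|x_j-c|^{-1/2}$ is $O(\omega^{-1/2})$, uniformly in $c\in\mathbb C$. Integrating successively in $x_1,x_2,\dots$, we find
\[
\mathbb E\,|\det\mathcal N|^{-1/2}\le\big(C/(\omega\eta)\big)^{2L}.
\]
The lemma follows from \eqref{eq:det} and Markov's inequality.
\end{proof}

The next lemma passes from the single input $f$ to all inputs on $\Oin$. Let $Rg=(G_1g-G_2g)|_{\Gamma_2}$.

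\begin{lem}\label{lem:source}
Fix $W$, let $L\ge1$, and let $\rho=2^{-l}$ be small. Either $R:H(\Oin)\to L^2(\Gamma_2)$ has $C\rho$--rank at most $L$, or
\[
\PP\big(\|Rf\|_{L^2(\Gamma_2)}\le\rho^{m+n+2}\big)\le(C\rho)^L .
\]
\end{lem}

\begin{proof}
Let $I$ be the set of the $O(\rho^{-d})$ indices of generation $l$ that occur in $f$. For $g\in H(\Oin)$ we have $g=\sum_{i\in I}g(z_i)\phi_i+O(\rho\|g\|_H)$ in $L^2$. So if all $R\phi_i$, $i\in I$, lie within $\rho^n$ of one subspace of dimension at most $L$, the first alternative holds.

Otherwise we can choose $i_1,\dots,i_L\in I$ so that each $R\phi_{i_j}$ is at distance more than $\rho^n$ from the span of the preceding ones. Let $e_1,\dots,e_L$ be their Gram--Schmidt orthonormalization. Then $(Rf,e_j)$ does not depend on $\tau'_{i_1},\dots,\tau'_{i_{j-1}}$, and is affine in $\tau'_{i_j}$ with slope at least $\rho^{m+1+n}$. Integrating successively in $\tau'_{i_1},\tau'_{i_2},\dots$, we see that all $|(Rf,e_j)|$ are at most $\rho^{m+n+2}$ with probability at most $(C\rho)^L$.
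\end{proof}

We now make these statements uniform. Put $\gamma=1/10$, and let $K=\lceil k\rceil$. An open set $X\subset\Sigma$ has \emph{complexity $(a,L)$} if $X=X'\setminus\overline{X''}$, where each of $X',X''$ is a union of at most $aL$ dyadic balls of radius at least $K^{-a}$.

\begin{prop}\label{prop:good}
For each integer $a\ge1$ there are integers $N_a$ and $s_a\ge m$ such that, for all large integers $K$, there is an event $\mathcal G(K,a)$ of probability at least $1-\exp(-K^\gamma)$ on which the following holds. Let $k\in(K-1,K]$, let $q_1,q_2$ be real with $\|q_j\|_{C^{s_a}}\le\log K$, and let $L$ be an integer in $[K^\gamma,K^{1/2}]$.

\textup{(i)} If $X,Y$ have complexity $(a,L)$, and $F^\lambda$ has $K^{-N_a}$--rank at most $L$ on $H(X)\times H(Y)$, then $\mathcal T^\lambda_L(X,Y)\le K^{-a}$.

\textup{(ii)} If $\|Rf\|_{L^2(\Gamma_2)}\le K^{-N_a}$, then $R:H(\Oin)\to L^2(\Gamma_2)$ has $K^{-a}$--rank at most $L$.
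\end{prop}

\begin{proof}
The norm $\|V\|_{C^m}$ has a non-random bound, so $p_1,p_2$ are admissible for large $K$. There are at most $K^{C_aL}$ pairs $(X,Y)$ of complexity $(a,L)$. Let $\eta=K^{-a}/2$. Take $\rho=2^{-l}$ comparable to $K^{-b}$, with $b=b(a)$ so large that the probabilities in Lemmas \ref{lem:diff} and \ref{lem:source} are at most $K^{-(C_a+3)L}$, and that $C\rho\le\eta$ in Lemma \ref{lem:source}. Then choose $N_a$ with $2K^{-N_a}\le\rho^{m+n+2}/K$.

Suppose that $k$ is changed by at most $\epsilon'\le 1$, and that each $q_j$ is changed by at most $\epsilon'$ in $L^\infty$. By \eqref{eq:res}, $G_j$ changes by $O(\epsilon')$ as an operator on $L^2(\Sigma)$. Interpolating with \eqref{eq:A}, it changes by $O(A\sqrt{\epsilon'})$ as an operator $H\to C(\Sigma)$. Hence there is $b'=b'(a)$ such that, for $\epsilon'=K^{-b'}$, the forms $F^\lambda$, the operator $R$ and the function $Rf$ change by at most $\min(K^{-N_a},\eta)$, and $\mathcal T_L^\lambda$ changes by at most $\eta$.

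By the theorem of Kolmogorov and Tikhomirov \cite{KT}, the unit ball of $C^s(\overline\Omega)$ has an $\epsilon$--net for the uniform norm with at most $\exp(C_s\epsilon^{-n/s})$ elements. Choose $s_a\ge m$ with $nb'/s_a<\gamma$. For large $K$, the triples $(k,q_1,q_2)$ in the statement then have an $\epsilon'$--net with at most $K^{K^\gamma}\le K^L$ elements.

Let $\mathcal G(K,a)$ be the event that, for all triples in the net and all $L,\lambda,X,Y$, the event in Lemma \ref{lem:diff} does not occur, and that $\|Rf\|\le\rho^{m+n+2}$ occurs only when the first alternative of Lemma \ref{lem:source} holds. Its complement has probability at most $\sum_{L\ge K^\gamma}3K^{-2L}\le\exp(-K^\gamma)$. Approximating an arbitrary triple by one in the net gives (i) and (ii).
\end{proof}

We may and do assume that $s_a$ increases to infinity with $a$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

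\subsection{Reduction to sequences}

Fix $\sigma>0$. We shall prove that there is $a$ such that for all large $K$, on the event $\bigcap_{b\le a}\mathcal G(K,b)$, for all $k\in(K-1,K]$ and all real $q_j$ with $\|q_j\|_{C^{s_a}}\le\log K$,
\begin{equation}\label{eq:claim}
\|(G_1-G_2)f\|_{L^2(\Gamma_2)}\le K^{-a}\quad\Longrightarrow\quad\|q_1-q_2\|_{L^\infty(\Omega)}\le K^{-\sigma}.
\end{equation}

This implies the theorem with $s=s_a$ and $N=a+2$. Indeed, by the Borel--Cantelli lemma these events occur almost surely for all large $K$. Let $k$ be large and $k\ge e^M$. If the hypothesis in \eqref{eq:claim} fails, the first term in parentheses in \eqref{eq:main} exceeds $2\log K\ge\|q_1-q_2\|_{L^\infty}$. So \eqref{eq:main} holds with $C=1$. For the remaining bounded range of $k$ it holds trivially with a larger $C$.

Suppose that the claim is false. For each $a$ we then find a counterexample to \eqref{eq:claim}, consisting of $K\ge a$, $k$, $q_1$, $q_2$ and a realization of $(W,f)$ in $\bigcap_{b\le a}\mathcal G(K,b)$. From now on all objects are sequences indexed by $a\to\infty$, unless they are called fixed, and implied constants do not depend on $a$. Thus
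\begin{equation}\label{eq:seq}
\|Rf\|_{L^2(\Gamma_2)}=O(k^{-\infty}),\qquad\|q_1-q_2\|_{L^\infty}>K^{-\sigma},
\end{equation}
and for every fixed $s$ we have $\|q_j\|_{C^s}\le\log K$ when $a$ is large.

We use the following language. Inputs $g,g'$ have $H$--norm at most $1$ unless they are given by a formula. We write $w\approx0$ if $w=O(k^{-\infty})$, uniformly in the points and inputs concerned.
\begin{itemize}
\item An \emph{exceptional} set is a union of $O(k^\gamma)$ cells.
\item A \emph{large} subspace is one of codimension $O(k^\gamma)$.
\item A form has \emph{low rank} if its $\epsilon$--rank is $O(k^\gamma)$ for some $\epsilon\approx0$.
\item A set is \emph{simple} if it has complexity $(b,\lceil K^\gamma\rceil)$ for a fixed $b$.
\item \emph{Near $O$} means on a fixed neighborhood of $\overline O$. We take such neighborhoods to be finite unions of dyadic balls.
\end{itemize}

For each fixed $b$ the event $\mathcal G(K,b)$ holds when $a$ is large. So Proposition \ref{prop:good}(i) gives the following principle, also along any subsequence.

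\medskip
\noindent\textbf{(D)} \emph{Let $X,Y$ be simple and $K^\gamma\le L=O(k^\gamma)$. If $F^\lambda$ has $\epsilon$--rank at most $L$ on $H(X)\times H(Y)$, with $\epsilon\approx0$, then there are $\K\subset H(X)$, $\K'\subset H(Y)$ of codimension at most $8L$ such that}
\[
G_1g\,G_1g'-\lambda\,G_2g\,G_2g'\approx0\quad\text{on }\Sigma,\qquad g\in\K,\ g'\in\K'.
\]

We also need two elementary facts about functions $w$ with $\|w\|_{C^{J+1}(\Sigma)}\le k^{O(1)}$. By \eqref{eq:A} they apply to $G_jg$. Let $b$ be fixed.

\medskip
\noindent\textbf{(E1)} \emph{If $\int wg'\,dS\approx0$ for $g'\in H(Y)$, then $w(z)\approx0$ whenever $B(z,k^{-b})\subset Y$.}

\noindent\textbf{(E2)} \emph{If $w\approx0$ on $B(z,k^{-b})$, then $\p^\alpha w(z)\approx0$ for $|\alpha|\le J$.}
\medskip

For (E1), test against a bump of integral $1$ and radius $k^{-b'}$. For (E2), apply Taylor's formula on $B(z,k^{-b'})$. In both cases we get the bound $O(k^{-\infty})+O(k^{C-b'})$, where $C$ is independent of $b'$ and $b'\ge b$ is arbitrary.

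\subsection{Illumination and division}

Let $X$ be simple and let $G$ be $G_1$ or $\frac12(G_1+G_2)$. We say that $(X,G)$ \emph{illuminates} $O$ if there is a fixed neighborhood $Z$ of $\overline O$ with the following property. For every large $\K\subset H(X)$ there is $C$ such that, for no fixed $b\ge2$ and along no subsequence, is there an $h$--separated set of more than $Ck^\gamma$ points $z\in Z$ with
\begin{equation}\label{eq:darkball}
Gg\approx0\quad\text{on }B(z,k^{-b}),\qquad g\in\K .
\end{equation}
This property passes to subsequences.

\begin{lem}\label{lem:div}
Suppose that $(X,G)$ illuminates $O$. Let $\K\subset H(X)$ be large, and let $\mathcal A$ be a family of functions with $C^1$ norms at most $k^{O(1)}$. If $w\,Gg\approx0$ near $O$ outside an exceptional set, for $w\in\mathcal A$ and $g\in\K$, then $w\approx0$ near $O$ outside an exceptional set, for $w\in\mathcal A$.
\end{lem}

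\begin{proof}
Shrink the neighborhood slightly and enlarge the exceptional set so that it contains the $h$--neighborhood of the original one. For fixed $b$, let $S_b$ be the set of remaining points at which $|w|\ge k^{-b}$ for some $w\in\mathcal A$. This $w$ satisfies $|w|\ge k^{-b}/2$ on a ball of radius $k^{-b'}$ about the point, with $b'$ fixed. So \eqref{eq:darkball} holds at the points of $S_b$, with $b'$ in place of $b$. Hence, for large $a$, the set $S_b$ is covered by $C'k^\gamma$ cells, where $C'$ does not depend on $b$. Let $b=b(a)$ tend to infinity slowly enough, and add these cells to the exceptional set.
\end{proof}

\begin{lem}\label{lem:illum}
\textup{(i)} If $O\sim O'$ and $E$ is exceptional, then $(O\setminus E,G)$ illuminates $O'$, for both choices of $G$.

\textup{(ii)} The pair $(\Oin,G_1)$ illuminates every $O$.
\end{lem}

\begin{proof}
By (E2), points satisfying \eqref{eq:darkball} are dark for large $a$. So (i) follows from Proposition \ref{prop:dark}.

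By (i), $(\Oin,G_1)$ illuminates the neighbors of $\Oin$. In view of Lemma \ref{lem:graph}, it remains to show that if it illuminates $O$, and $O\sim O'$, then it illuminates $O'$. Let $Z$ be given by Proposition \ref{prop:dark} for $O\sim O'$. Let $\K\subset H(\Oin)$ have codimension at most $L$, where $K^\gamma\le L=O(k^\gamma)$. Suppose that, along a subsequence, \eqref{eq:darkball} holds with $G=G_1$ at $8C_0L+1$ points of $Z$ that are $h$--separated.

For each of these points $z$ choose a dyadic ball that contains $B(z,k^{-b-1})$ and is contained in $B(z,k^{-b})$. Their union $Y$ is simple, and $F^0$ has $\epsilon$--rank at most $L$ on $H(\Oin)\times H(Y)$, with $\epsilon\approx0$. By (D), $G_1g\,G_1g'\approx0$ on $\Sigma$ for $g$ in a large subspace of $H(\Oin)$ and $g'$ in a subspace $\K'\subset H(Y)$ of codimension at most $8L$. Since $O$ is illuminated, Lemma \ref{lem:div} gives $G_1g'\approx0$ on $O\setminus E$ for $g'\in\K'$, with $E$ exceptional.

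Thus $F^0$ has $\epsilon$--rank at most $8L$ on $H(O\setminus E)\times H(Y)$, with a new $\epsilon\approx0$. So there is $\K''\subset H(O\setminus E)$, of codimension at most $8L$, such that $\int(G_1g)g'\,dS\approx0$ for $g\in\K''$ and $g'\in H(Y)$. By (E1) and (E2), all the $8C_0L+1$ points are dark for $\K''$. This contradicts Proposition \ref{prop:dark}.
\end{proof}

\subsection{Propagation of the data}

Call the pair $(O,O')$ \emph{resolved} if there are fixed neighborhoods $X$ of $\overline O$ and $Y$ of $\overline{O'}$, and an exceptional set $E$, such that $F^1$ has low rank on $H(X\setminus E)\times H(Y\setminus E)$. This relation is symmetric. By (E1), after shrinking $Y$ and enlarging $E$, it is equivalent to the statement that
\[
G_1g-G_2g\approx0\quad\text{on }Y\setminus E,\quad\text{for $g$ in a large subspace of }H(X\setminus E).
\]

\begin{lem}\label{lem:rules}
\textup{(i)} The pair $(\Oout,\Oout)$ is resolved.

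\textup{(ii)} If $O\sim O'$ and $(O,O)$ is resolved, then $(O,O')$ is resolved.

\textup{(iii)} If $O\sim O'$, and $(O,O')$ and $(O,O'')$ are resolved, then $(O'',O')$ is resolved.
\end{lem}

\begin{proof}
Write $u_j=G_jg$ and $u'_j=G_jg'$. These functions are bounded by $k^{O(1)}$.

(i) Let $Y\subset\Gamma_2$ be a fixed neighborhood of $\overline{\Oout}$. By \eqref{eq:seq} and Proposition \ref{prop:good}(ii), $F^1$ has low rank on $H(\Oin)\times H(Y)$. By (D),
\begin{equation}\label{eq:prod}
u_1u_1'-u_2u_2'\approx0\quad\text{on }\Sigma
\end{equation}
for $g,g'$ in large subspaces $\K\subset H(\Oin)$, $\K'\subset H(Y)$. After passing to a smaller large subspace $\K$, we also have $u_1-u_2\approx0$ near $\Oout$, by (E1). Therefore $u_1(u'_1-u'_2)\approx0$ near $\Oout$. By Lemmas \ref{lem:illum}(ii) and \ref{lem:div}, $u_1'-u_2'\approx0$ near $\Oout$ outside an exceptional set, for $g'\in\K'$. This proves (i).

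(ii) There are a fixed neighborhood $X$ of $\overline O$ and an exceptional set $E$ such that $F^1$ has low rank on $H(X\setminus E)\times H(X\setminus E)$. Apply (D) and intersect the two subspaces. Then \eqref{eq:prod} holds for $g,g'$ in one large subspace $\K\subset H(X\setminus E)$. Put $e=u_1-u_2$ and $v=u_1+u_2$, and define $e',v'$ in the same way. Then \eqref{eq:prod} says that $ev'+e'v\approx0$. Taking the two inputs equal gives $e'v'\approx0$. Hence
\[
(ev')^2=ev'(ev'+e'v)-ev\,e'v'\approx0 ,
\]
so $ev'\approx0$ on $\Sigma$. Restrict $g'$ to $\K\cap H(O\setminus E)$, and apply Lemmas \ref{lem:illum}(i) and \ref{lem:div} with $G=\frac12(G_1+G_2)$. We get $e\approx0$ near $O'$ outside an exceptional set, for $g\in\K$.

(iii) Since $(O,O'')$ is resolved, (D) gives \eqref{eq:prod} for $g,g'$ in large subspaces $\K\subset H(O\setminus E)$ and $\K'\subset H(Y\setminus E)$, where $Y$ is a fixed neighborhood of $\overline{O''}$. Since $(O,O')$ is resolved, we may enlarge $E$ and shrink $\K,\K'$ so that $u_1-u_2\approx0$ near $O'$ outside $E$. There we have $u_1(u_1'-u_2')\approx0$. Lemmas \ref{lem:illum}(i) and \ref{lem:div} give $u_1'-u_2'\approx0$ near $O'$ outside an exceptional set, for $g'\in\K'$.
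\end{proof}

If $(O,O)$ is resolved and $O\sim O'$, then $(O,O')$ is resolved by (ii), and $(O',O')$ is resolved by (iii) with $O''=O'$. By (i) and Lemma \ref{lem:graph}, all diagonal pairs and all adjacent pairs are resolved. For a fixed $O''$, rule (iii) now carries the property that $(O,O'')$ is resolved from $O=O''$ along the edges of the graph. So every pair is resolved. Using a fixed partition of unity subordinate to the balls $O$, we obtain an exceptional set $E$ such that
\begin{equation}\label{eq:full}
F^1\text{ has low rank on }H(\Sigma\setminus E)\times H(\Sigma\setminus E).
\end{equation}

\subsection{Recovery of the potential}

Let $q=q_1-q_2$, and let $\widehat q$ be the Fourier transform of its extension by zero. We shall express $\widehat q(\xi)$ as the trace of a matrix whose size is much larger than the rank in \eqref{eq:full}.

Let $|\xi|\le k^\gamma$, and choose orthogonal unit vectors $e,\theta$ with $\xi\in\R e$. Let $L=\lceil k^{2\gamma}\rceil$, and fix a real $\chi\in C_0^\infty(\R)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$. Only $O(L)$ of the functions $\chi_j(x)=\chi(Lx\cdot e-j)$ are non-zero on $\overline\Omega$. For a vector $c=(c_j)$ indexed by these, put
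\[
w_c=e^{ik\theta\cdot x}\sum_jc_j\chi_j,\qquad w'_c=e^{-ik\theta\cdot x-i\xi\cdot x}\sum_jc_j\chi_j .
\]
The amplitudes are constant in the direction $\theta$, and the supports of the $\chi_j$ have bounded overlap. So, with $|c|$ the Euclidean norm,
\[
\|w_c\|_{L^2(\Omega)}\le CL^{-1/2}|c|,\qquad|w_c|+h|\nabla w_c|\le C|c|,\qquad|(\Delta+k^2)w_c|\le CL^2|c|,
\]
and the same bounds hold for $w'_c$.

Choose $\zeta\in C_0^\infty(\Sigma\setminus E)$ with $0\le\zeta\le1$ and $\p^\alpha\zeta=O(k^{|\alpha|})$, equal to $1$ outside a set of measure $O(k^{\gamma-d})$. Put $g_c=\zeta(ik)^{-1}(\p_\nu-ik)w_c$, and define $g'_c$ likewise from $w'_c$. These inputs belong to $H(\Sigma\setminus E)$ and have norms at most $k^{O(1)}|c|$. By \eqref{eq:res},
\begin{equation}\label{eq:approx}
\|U_1g_c-w_c\|_{L^2(\Omega)}+\|U_2g'_c-w'_c\|_{L^2(\Omega)}\le C\big(k^{(\gamma-d)/2}+L^2k^{-1}\big)|c|\le Ck^{-9/20}|c| .
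\end{equation}
By \eqref{eq:ident}, the matrix
\[
\mathcal B(c,c')=ikF^1(g_c,g'_{c'})=\int_\Omega q\,U_1g_c\,U_2g'_{c'}\,dx
\]
has norm at most $CL^{-1}\|q\|_{L^\infty}$. By \eqref{eq:full} it has low rank. Therefore
\[
|\tr\mathcal B|\le Ck^\gamma L^{-1}\|q\|_{L^\infty}+O(k^{-\infty}).
\]
On the other hand, \eqref{eq:approx} and $\sum_j\chi_j^2=1$ give $\tr\mathcal B=\widehat q(\xi)+O(L^{1/2}k^{-9/20})\|q\|_{L^\infty}$. Since $\|q\|_{L^\infty}>K^{-\sigma}$, the term $O(k^{-\infty})$ can be absorbed, and
\[
|\widehat q(\xi)|\le Ck^{-\gamma}\|q\|_{L^\infty},\qquad|\xi|\le k^\gamma .
\]
Splitting the frequency integral at $|\xi|=k^{\gamma/n}$, and using Plancherel's theorem for the high frequencies, we get $\|q\|_{H^{-1}(\Omega)}\le Ck^{-\gamma/n}\|q\|_{L^\infty}$. For fixed $s>n$, Sobolev embedding and interpolation give
\[
\|q\|_{L^\infty}\le C\|q\|_{H^n(\Omega)}\le C_s\|q\|_{H^{-1}(\Omega)}^{\frac{s-n}{s+1}}\|q\|_{H^s(\Omega)}^{\frac{n+1}{s+1}} .
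\]
Hence, for large $a$,
\[
\|q\|_{L^\infty}\le C_s\,k^{-\frac{\gamma(s-n)}{n(n+1)}}\log k .
\]
For $s$ large this contradicts \eqref{eq:seq}. This proves \eqref{eq:claim}, and with it Theorem \ref{thm:main}. \qed

\medskip
\textbf{Proof of Corollary \ref{cor}.} Apply Theorem \ref{thm:main} with $\sigma=1$. For (i), let $C_1$ be the constant in \eqref{eq:KU} for the potentials $V+q_j$. If $\log\frac1\delta\ge4C_1k$, then
\[
e^{C_1k}\delta^{1/2}\le\delta^{1/4}\le C(k+\log\tfrac1\delta)^{-1},
\]
and \eqref{eq:KU} gives the result. Otherwise $k+\log\frac1\delta\le(1+4C_1)k$, and \eqref{eq:main} gives it. For (ii), let $\delta_*$ be the supremum over $k\ge1$ of the norm of the difference of the data. If $0<\delta_*\le1$, take $k=\delta_*^{-1/(N+1)}$ in \eqref{eq:main}. This gives (ii) with $\vartheta=1/(N+1)$. If $\delta_*=0$, let $k\to\infty$. The case $\delta_*>1$ is trivial. \qed

\section{Proof of Theorem \ref{thm:shell}}\label{sec:shell}

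As in \cite{Ma,KRS}, the instability comes from a count of dimensions. We show that for radial potentials the data depend, up to $O(k^{-N})$, on only $O(\log k)$ real numbers.

Let $q$ be radial, supported in $2<r<3$, where $r=|x|$. If $Y$ is a spherical harmonic of degree $\ell$, then $u=r^{-d/2}y(r)Y$ solves $(-\Delta-k^2+q)u=0$ exactly when
\begin{equation}\label{eq:ode}
h^2y''+(1-\eta r^{-2}-h^2q)y=0,\qquad\eta=h^2\Big(\big(\ell+\tfrac{n-2}2\big)^2-\tfrac14\Big).
\end{equation}
The maps $\Lambda_{\pm q}(k)$ preserve the degree and are symmetric. Hence
\begin{equation}\label{eq:modes}
\|\Lambda_q(k)-\Lambda_{-q}(k)\|_{L^2(\Sigma)\to H^1(\Gamma)}\le C\sup_\ell(1+\ell)\delta_\ell,
\end{equation}
where $\delta_\ell$ is the norm of $\Lambda_q(k)-\Lambda_{-q}(k):L^2(\Gamma)\to L^2(\Sigma)$ on inputs of degree $\ell$. Fix such an input of norm $1$. Let $u$ be the solution for the potential $q$, and let $y$ be its radial part. Estimate \eqref{eq:res}, which requires only $\|q\|_{L^\infty}\le2\log k$, gives $\|y\|_{H^1(1,4)}\le C$, and so $|y|\le C$.

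\emph{The case $\eta\ge2$.} On $[1,4/3]$ we have $k^2(\eta r^{-2}-1)\ge\mu^2$, where $\mu=k\sqrt\eta/4\ge c(k+\ell)$. Thus $|y|''\ge\mu^2|y|$ in the sense of distributions, and the maximum principle gives
\[
|y(r)|\le C\big(e^{-\mu(r-1)}+e^{-\mu(4/3-r)}\big).
\]
So $y$ and, by \eqref{eq:ode}, $y'$ are $O(e^{-c(k+\ell)})$ on $[1.1,1.2]$. Let $\chi(r)$ be a cutoff equal to $1$ for $r\le1.1$ and to $0$ for $r\ge1.2$. Then $\chi u$ solves the problems for both $q$ and $-q$, up to a source of size $O(e^{-c(k+\ell)})$. By \eqref{eq:res}, $\delta_\ell=O(e^{-c(k+\ell)})$.

\emph{The case $\eta\le2$.} Here $|\eta|\le2$ and $\ell\le Ck$. Let $N'=N+2$, and let $L=\lceil C_1\log k\rceil$, with $C_1$ so large that $k(2/3)^{L-1}\le k^{-N'}$. Fix a real $0\ne\varphi\in C_0^\infty((0,1))$. For $x$ on the boundary of the cube $[-1,1]^L$ put
\[
q_x(r)=L^{-s}\sum_{j=1}^Lx_j\,\varphi\big(L(r-2)-j+1\big).
\]
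If $\varphi$ is small enough, then $\|q_x\|_{C^s}\le1$. Each derivative of $q_x$ is bounded by a power of $\log k$. Testing against a bump with $|x_j|=1$ shows that $\|q_x\|_{H^{-1}(\Omega)}\ge cL^{-s-3/2}$.

For $q=q_x$ we use the WKB method on $[2,3]$. The equation
\[
P^2=1-\eta r^{-2}-h^2q+h^2P^{1/2}(P^{-1/2})''
\]
is solved recursively, modulo $O(h^{2N'+1})$, by $P=\sum_{j\le N'}h^{2j}P_j$, with $P_0=(1-\eta r^{-2})^{1/2}$. Each $P_j$ is a polynomial in $q$ and its derivatives. Its coefficients are smooth in $r$, holomorphic in $|\eta|<4$, and real for real $\eta$. The functions $P^{-1/2}\exp(\pm ik\int_2^rP)$ solve \eqref{eq:ode} modulo $O(h^{2N'+1})$. Near $r=2$ and $r=3$, $P$ does not depend on $q$. By Duhamel's formula, the matrix taking $(y,hy')(2)$ to $(y,hy')(3)$ therefore depends on $q$, modulo $O(h^{N'})$, only through
\[
\Phi_q(\eta)=k\int_2^3P\,dr,
\]
and this dependence is uniformly Lipschitz.

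The function $\Phi_q$ is holomorphic and $O(k)$ for $|\eta|\le3$. Its first $L-1$ Taylor coefficients at $0$ are real, and they determine it on $|\eta|\le2$ up to $O(k^{-N'})$. The map that takes $x$ to the first $L-1$ Taylor coefficients of $\Phi_{q_x}-\Phi_{-q_x}$ is odd and continuous, from a sphere of dimension $L-1$ to $\R^{L-1}$. By the Borsuk--Ulam theorem it has a zero. Let $q$ be the corresponding potential. The transfer matrices of $q$ and $-q$ then differ by $O(h^{N'})$, for all $\eta\in[-2,2]$.

Let $\tilde y$ solve \eqref{eq:ode} for $-q$ and agree with $y$ on $[1,2]$. The vector $(y,hy')(2)$ is bounded, by \eqref{eq:ode} and $|y|\le C$. So $(\tilde y-y,h\tilde y'-hy')$ is $O(h^{N'})$ at $r=3$. It is also $O(h^{N'})$ at $r=4$, because the equation is uniformly oscillatory on $[3,4]$. Thus $r^{-d/2}\tilde yY$ is an exact solution for $-q$, whose Robin data differ from those of $u$ by $O(h^{N'-1})$ and whose trace differs from that of $u$ by $O(h^{N'})$. Since $\|\Lambda_{-q}(k)\|\le h$, we get $\delta_\ell=O(h^{N'})$.

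By \eqref{eq:modes}, the two cases together prove the theorem. \qed

\appendix

\section{Estimates for the impedance problem}\label{app}

We use the following theorem of Baskin, Spence and Wunsch \cite{BSW}, see also \cite[Appendix A]{KU}. For a smooth bounded domain $\Omega$ there is $C$ such that, for $k\ge1$, the solution of $(-\Delta-k^2)u=F$, $(\p_\nu-ik)u=f$ satisfies
\[
\|\nabla u\|_{L^2(\Omega)}+k\|u\|_{L^2(\Omega)}\le C\big(\|F\|_{L^2(\Omega)}+\|f\|_{L^2(\Sigma)}\big).
\]
If $\|p\|_{L^\infty}\le2\log k$ and $k$ is large, the term $pu$ can be absorbed, so the same bound holds for $-\Delta-k^2+p$. For real $p$, multiplying the equation by $\overline u$ and taking imaginary parts gives
\[
k\|u\|_{L^2(\Sigma)}^2=\operatorname{Im}\int_\Omega F\overline u\,dx-\operatorname{Im}\int_\Sigma f\overline u\,dS .
\]
This proves the boundary part of \eqref{eq:res}. With $F=0$ it shows that $\|G_p\|\le1$.

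For $u_1=U_{p_1}g$ and $u_2=U_{p_2}g'$, Green's formula gives
\[
\int_\Omega(p_1-p_2)u_1u_2\,dx=\int_\Sigma(u_1\p_\nu u_2-u_2\p_\nu u_1)\,dS=ik\int_\Sigma(g'\,G_{p_1}g-g\,G_{p_2}g')\,dS .
\]
The case $p_1=p_2$ is the symmetry of $G_p$, and \eqref{eq:ident} follows.

Finally, after dilation by the factor $k$, the function $u=U_pg$ solves $\Delta u=(h^2p-1)u$ in $k\Omega$, with $\p_\nu u=i(u+g)$ on the boundary. The coefficient $h^2p$ is bounded in $C^m$, and the domains $k\Omega$ are uniformly smooth at unit scale. Summing the local elliptic estimates for the Neumann problem over unit balls and scaling back, we obtain for $1\le t\le m$
\[
\|u\|_{H^{t+1}_h(\Omega)}+h^{1/2}\|u\|_{H^t_h(\Sigma)}\le C_t\big(\|u\|_{L^2(\Omega)}+h^{1/2}\|g\|_{H^t_h(\Sigma)}\big).
\]
By \eqref{eq:res}, $\|u\|_{L^2(\Omega)}\le C\|g\|_{L^2(\Sigma)}$. This proves \eqref{eq:reg}.

\end{document}
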